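\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\mchi}{\mathsf{m}\kern-1pt\chi}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\U}{\mathcal U}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[The minimal character of the Higson corona]{On the minimal character of the Higson corona: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{03E17, 54A25, 54D35, 54E35}
\keywords{Higson corona, character of a point, ball invariant ideal, ultrafilter number, dominating number}

\begin{document}

\begin{abstract}
We give a short self-contained proof of a theorem of Banakh, Chervak and Zdomskyy: the least character of a point in the Higson corona of an unbounded metric space is $\mathfrak u$ when the space has asymptotically isolated balls, and $\max\{\mathfrak u,\mathfrak d\}$ when it does not. The hard part, the lower bound $\mathfrak d$, is obtained by applying a diagonal argument of Ketonen twice.
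\end{abstract}
\maketitle

\section{Introduction}

In this paper we shall derive the formula of T.~Banakh, O.~Chervak and L.~Zdomskyy \cite{BCZ} for the minimal character of a corona directly from the definitions. As in \cite{BCZ}, we use the definition of the corona due to I.V.~Protasov \cite{Prot03}, \cite{Prot05}, which applies to all unbounded metric spaces.

Let $(X,d)$ be such a space. We write $B_r(x)$ for the closed ball of radius $r$ around $x$ and put $B_r(A)=\bigcup_{a\in A}B_r(a)$ for $A\subset X$. Let $X^\sharp$ be the set of ultrafilters on $X$ all of whose members are unbounded. It is a compact Hausdorff space, with a base formed by the clopen sets $A^\sharp=\{p\in X^\sharp:A\in p\}$, $A\subset X$. Ultrafilters $p,q\in X^\sharp$ are {\em parallel} if there is $r$ such that $B_r(P)\in q$ and $B_r(Q)\in p$ for all $P\in p$ and $Q\in q$. Let $\sim$ be the smallest closed equivalence relation on $X^\sharp$ that identifies parallel ultrafilters. The compact Hausdorff space $\check X=X^\sharp/{\sim}$ is the {\em corona} of $X$. For proper $X$ it is the usual Higson corona of \cite{Roe}, see \cite{Prot05}. We denote the class of $p$ by $\check p$ and call $\check A=\{\check p:p\in A^\sharp\}$ the corona of the set $A\subset X$.

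The {\em character} $\chi(\check p,\check X)$ is the least size of a neighborhood base at $\check p$, and the {\em minimal character} of the corona is $\mchi(\check X)=\min_{p\in X^\sharp}\chi(\check p,\check X)$. It will be expressed through two uncountable cardinals, see \cite{Blass}. The {\em ultrafilter number} $\mathfrak u$ is the least size of a base of a free ultrafilter on $\w$, or equivalently the minimal character of $\w^*=\beta\w\setminus\w$. The {\em dominating number} $\mathfrak d$ is the least size of a cofinal subset of $\w^\w$, ordered pointwise.

The interest in $\mchi(\check X)$ comes from the following result of \cite{Prot11}.

\begin{theorem}[Protasov]\label{t:Prot}
Assume the Continuum Hypothesis. Then all unbounded separable metric spaces of asymptotic dimension zero have coronas homeomorphic to $\w^*$.
\end{theorem}

A metric space $X$ has {\em asymptotically isolated balls} \cite{BZ} if for some real $\e\ge0$ and every real $\delta\ge\e$ the equality $B_\delta(x)=B_\e(x)$ holds at some point $x\in X$. The next theorem, which is Theorem~1.2 of \cite{BCZ}, shows that under $\mathfrak u<\mathfrak d$ the corona detects this property, so that the conclusion of Theorem~\ref{t:Prot} fails. (For later rigidity results under forcing axioms see \cite{Vig}.)

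\begin{theorem}[Banakh, Chervak, Zdomskyy]\label{main}
For every unbounded metric space $X$,
$$\mchi(\check X)=\begin{cases}
\mathfrak u&\mbox{if $X$ has asymptotically isolated balls},\\
\max\{\mathfrak u,\mathfrak d\}&\mbox{otherwise}.
\end{cases}$$
\end{theorem}

The only earlier proof known to us is the original one, and its main difficulty is the lower bound $\mathfrak d$. There $p$ is projected to an ultrafilter $\U$ on $\w$, and $\chi(\check p,\check X)$ is bounded below by the coinitiality $\mathfrak q(\U)$ of the finite-to-one functions modulo $\U$. This takes a long analysis of two cases involving balls of variable radius \cite[Lemma~4.3]{BCZ}. One then passes from $\mathfrak q(\U)$ to $\mathfrak d$ by a variant of a theorem of Blass \cite{Bla86}, quoted as \cite[Lemma~2.2]{BCZ}.

Our proof needs neither step. Suppose that $\check p$ has character less than $\mathfrak d$. A diagonalization through a decreasing sequence of ever sparser nets gives a set $S$ with $\check p\in\check S$ whose points spread apart at infinity. A second diagonalization shows that $\check p$ lies outside the corona of $X\setminus B_k(S)$ for some $k$. Hence $B_k(S)$ contains balls of arbitrarily large radius far from the origin, and since $S$ is sparse these balls are isolated. This argument, given in Lemma~\ref{l:d}, is the contribution of the paper.

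The other ingredients have known sources, but we prove them all. The diagonalization (Lemma~\ref{l:K}) is the one behind Ketonen's theorem that ultrafilters of character less than $\mathfrak d$ are $P$-points, see \cite{Ket} and \cite[6.24, 9.25]{Blass}. Lemmas~\ref{l:up}, \ref{l:u} and \ref{l:iso} are shortened versions of the arguments for Lemmas~4.1, 4.2 and 4.4 of \cite{BCZ}, and the point of least character is chosen as in that paper. The proof of Theorem~\ref{main} is completed in Section~\ref{s:proof}.

\section{Preliminaries}

In this section we express the character of a point of $\check X$ through an ideal of subsets of $X$. From now on $X$ is an unbounded metric space with a fixed point $\theta$, and $\|x\|=d(x,\theta)$. The image of an ultrafilter $p$ under a map $t$ is the ultrafilter $t(p)=\{Q:t^{-1}(Q)\in p\}$. For a family of sets $\I$, let $\cof(\I)$ be the least size of a {\em cofinal} subfamily $\A\subset\I$, that is, one such that every member of $\I$ lies in a member of $\A$.

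Sets $A,C\subset X$ are {\em asymptotically disjoint} if $B_n(A)\cap C$ is bounded for every $n\in\w$. We write $A^\perp$ for the family of all such sets $C$. The following lemma is standard; compare \cite{DKU}, \cite[Lemma~4.2]{Prot03} and \cite[Lemma~2.1]{Prot14}.

\begin{lemma}\label{l:basic}
Let $A,C\subset X$ and $r\ge0$.
\begin{enumerate}
\item The set $\check A$ is closed, and it is empty exactly when $A$ is bounded. The corona of $A\cup C$ is $\check A\cup\check C$.
\item The sets $A$ and $B_r(A)$ have the same corona.
\item $\check A\cap\check C=\emptyset$ if and only if $C\in A^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $A^\sharp$ is compact, it is empty exactly when $A$ is bounded, and $(A\cup C)^\sharp=A^\sharp\cup C^\sharp$.

(2) Choose a map $t:X\to X$ that moves each point by at most $r$ and sends $B_r(A)$ into $A$. If $p\in B_r(A)^\sharp$, then $t(p)$ belongs to $A^\sharp$ and is parallel to $p$.

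(3) If $\check A\cap\check C=\emptyset$, then by (2) each set $B_n(A)\cap C$ has empty corona and so is bounded. Conversely, let $C\in A^\perp$, where we may assume that $A,C\ne\emptyset$. Put
$$h(x)=1+d(x,A)+d(x,C)\quad\mbox{and}\quad f(x)=d(x,A)/h(x)\in[0,1].$$
If $h(x)\le n$, then $x$ lies in the bounded set $B_n(B_{2n}(A)\cap C)$. Thus $h\to\infty$ along every $p\in X^\sharp$. Moreover,
$$|f(x)-f(y)|=\frac{|d(x,A)-d(y,A)+f(y)(h(y)-h(x))|}{h(x)}\le\frac{3d(x,y)}{h(x)},$$
so $f$ has equal limits along parallel ultrafilters. The closed equivalence relation $\{(p,q):\lim_pf=\lim_qf\}$ on $X^\sharp$ therefore contains $\sim$. Since $f=0$ on $A$ and $f=1-1/h$ on $C$, the limit of $f$ is $0$ on $A^\sharp$ and $1$ on $C^\sharp$. Hence $\check A\cap\check C=\emptyset$.
\end{proof}

For $p\in X^\sharp$ put
$$\I_p=\{A\subset X:\check p\notin\check A\}.$$
By Lemma~\ref{l:basic}, this family is closed under subsets and finite unions and contains all bounded sets. It is {\em ball invariant} in the sense of \cite{Prot18}: if $A\in\I_p$, then $B_r(A)\in\I_p$ for all $r$. It contains no member of $p$, and in particular $X\notin\I_p$.

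\begin{lemma}\label{l:ideal}
Let $\PP$ be a base of an ultrafilter $p\in X^\sharp$. Then
\begin{enumerate}
\item $\I_p=\bigcup_{P\in\PP}P^\perp$;
\item $\chi(\check p,\check X)\le\cof(\I_p)\le\aleph_0\cdot\chi(\check p,\check X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\check A$ is closed and the quotient map is continuous, $\check p\notin\check A$ if and only if $\check P\cap\check A=\emptyset$ for some $P\in\PP$. Now apply Lemma~\ref{l:basic}(3).

(2) Let $O$ be an open neighborhood of $\check p$. The preimages of $\check X\setminus O$ and of $\check p$ are disjoint compact subsets of $X^\sharp$, so some clopen set $A_O^\sharp$ contains the first and misses the second. Then $A_O\in\I_p$ and $\check X\setminus\check A_O\subset O$. Consequently, for every cofinal $\A\subset\I_p$ the sets $\check X\setminus\check A$, $A\in\A$, form a neighborhood base at $\check p$.

Conversely, let $\mathcal O$ be a base of open neighborhoods at $\check p$. Given $A\in\I_p$, take $O\in\mathcal O$ disjoint from $\check A$. Then $A^\sharp\subset A_O^\sharp$, which means that $A\setminus A_O$ is bounded. So the sets $A_O\cup B_n(\theta)$, where $O\in\mathcal O$ and $n\in\w$, are cofinal in $\I_p$.
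\end{proof}

\section{Estimating the character of a point}

In this section we estimate $\cof(\I_p)$, and with it $\chi(\check p,\check X)$, for an ultrafilter $p\in X^\sharp$. We begin with an upper bound.

\begin{lemma}\label{l:up}
$\cof(P^\perp)\le\mathfrak d$ for every $P\subset X$.
\end{lemma}

\begin{proof}
For $g\in\w^\w$ let $A_g=X\setminus\bigcup_{n\in\w}\big(B_n(P)\setminus B_{g(n)}(\theta)\big)$. By definition, a set belongs to $P^\perp$ if and only if it lies in some $A_g$. It remains to note that $f\le g$ implies $A_f\subset A_g$.
\end{proof}

\begin{lemma}\label{l:u}
$\cof(\I_p)\ge\mathfrak u$.
\end{lemma}

\begin{proof}
Define $\phi:X\to\w$ by $\phi(x)=\lfloor\sqrt{\|x\|}\rfloor$. Finite sets have bounded preimages, so the ultrafilter $\U=\phi(p)$ is free. Let $E$ be the set of even or the set of odd numbers, whichever belongs to $\U$. If $m=\phi(x)>\phi(y)$ and both numbers are in $E$, then $d(x,y)\ge m^2-(m-1)^2\ge m$. Hence disjoint subsets of $E$ have asymptotically disjoint preimages.

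Let $\A$ be cofinal in $\I_p$. For $A\in\A$ we have $X\setminus A\in p$, and so $E\cap\phi(X\setminus A)\in\U$. These sets form a base of $\U$. Indeed, let $M\in\U$. Then $\phi^{-1}(E\setminus M)$ is asymptotically disjoint from $\phi^{-1}(E\cap M)\in p$, so it belongs to $\I_p$ and lies in some $A\in\A$. This gives $E\cap\phi(X\setminus A)\subset M$. Thus $|\A|\ge\mathfrak u$.
\end{proof}

The next lemma is Ketonen's diagonalization, with bounded sets in place of finite ones.

\begin{lemma}\label{l:K}
Assume that $\cof(\I_p)<\mathfrak d$, and let $S_0\supset S_1\supset\cdots$ be subsets of $X$ that do not belong to $\I_p$. Then there is a set $S\subset X$ such that $S\notin\I_p$ and $S\setminus S_n$ is bounded for every $n\in\w$.
\end{lemma}

\begin{proof}
Let $\A$ be cofinal in $\I_p$ with $|\A|<\mathfrak d$. No $A\in\A$ contains any $S_n$, so there are functions $f_A\in\w^\w$ with $S_n\cap B_{f_A(n)}(\theta)\not\subset A$ for all $n$. As $|\A|<\mathfrak d$, some $g\in\w^\w$ satisfies $g\not\le f_A$ for all $A\in\A$. Then the set
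$$S=\bigcup_{n\in\w}\big(S_n\cap B_{g(n)}(\theta)\big)$$
lies in no $A\in\A$, so $S\notin\I_p$. Also $S\setminus S_n\subset\bigcup_{i<n}B_{g(i)}(\theta)$.
\end{proof}

We come to the key step.

\begin{lemma}\label{l:d}
If $\cof(\I_p)<\mathfrak d$, then $X$ has asymptotically isolated balls.
\end{lemma}

\begin{proof}
Put $S_0=X$. For $n\ge1$ use Zorn's Lemma to choose a maximal subset $S_n\subset S_{n-1}$ whose distinct points are at distance at least $n$. Maximality gives $S_{n-1}\subset B_n(S_n)$, so by ball invariance and induction no $S_n$ belongs to $\I_p$. Lemma~\ref{l:K} provides a set $S\notin\I_p$ such that all the sets $S\setminus S_n$ are bounded.

Next consider the decreasing sets $T_n=X\setminus B_n(S)$. If none of them belonged to $\I_p$, Lemma~\ref{l:K} would provide a set $T\notin\I_p$ such that all the sets $T\setminus T_n=T\cap B_n(S)$ are bounded. Then $T\in S^\perp$ and $\check p\in\check S\cap\check T$, contrary to Lemma~\ref{l:basic}(3). So $T_k\in\I_p$ for some $k\in\w$.

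We show that $\e=2k$ is as required. Given $\delta\ge2k$, fix an integer $n>\delta+2k$. The set $Z=X\setminus B_k(S_n)$ is covered by $T_k$ and the bounded set $B_k(S\setminus S_n)$, so it belongs to $\I_p$. Then $B_\delta(Z)\in\I_p$ as well, and we can pick a point $x\in X\setminus B_\delta(Z)$. For this point $B_\delta(x)\subset B_k(S_n)$. Given $y\in B_\delta(x)$, choose $s,s'\in S_n$ with $d(x,s)\le k$ and $d(y,s')\le k$. Since $d(s,s')\le\delta+2k<n$, we have $s=s'$, and hence $d(x,y)\le2k$. Thus $B_\delta(x)=B_{2k}(x)$.
\end{proof}

In the presence of isolated balls, Lemma~\ref{l:up} can be improved for suitable sets $P$.

\begin{lemma}\label{l:iso}
If $X$ has asymptotically isolated balls, then there is a sequence $(x_n)_{n\in\w}$ in $X$ such that $\|x_n\|\to\infty$ and $\cof(P^\perp)\le\aleph_0$ for every $P\subset\{x_n:n\in\w\}$.
\end{lemma}

\begin{proof}
Choose $\e$ and points $x_n$ with $B_n(x_n)\subset B_\e(x_n)$ for all $n\in\w$. If $\|x_n\|\le R$ for infinitely many $n$, then the corresponding balls $B_n(x_n)$ cover $X$ and lie in $B_{R+\e}(\theta)$, which is impossible. So $\|x_n\|\to\infty$.

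Let $P\subset\{x_n:n\in\w\}$ and $A=X\setminus B_\e(P)$. For every $m\in\w$ we have $B_m(P)\cap A\subset\bigcup_{n<m}B_m(x_n)$, so $A\in P^\perp$. For every $C\in P^\perp$ the set $C\setminus A=C\cap B_\e(P)$ is bounded. Hence the sets $A\cup B_m(\theta)$, $m\in\w$, are cofinal in $P^\perp$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

Let $p\in X^\sharp$. By Lemma~\ref{l:u} the cardinal $\cof(\I_p)$ is uncountable, so Lemma~\ref{l:ideal}(2) gives
$$\chi(\check p,\check X)=\cof(\I_p).$$
This cardinal is at least $\mathfrak u$ by Lemma~\ref{l:u}. If $X$ has no asymptotically isolated balls, it is also at least $\mathfrak d$ by Lemma~\ref{l:d}. This proves the lower bounds.

For the upper bounds take a sequence $(x_n)_{n\in\w}$ in $X$ with $\|x_n\|\to\infty$, using the sequence of Lemma~\ref{l:iso} if $X$ has asymptotically isolated balls. Let $p$ be the image under $n\mapsto x_n$ of a free ultrafilter on $\w$ with a base of size $\mathfrak u$. Then $p\in X^\sharp$, and $p$ has a base $\PP$ consisting of at most $\mathfrak u$ subsets of $\{x_n:n\in\w\}$. By Lemma~\ref{l:ideal},
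$$\mchi(\check X)\le\cof(\I_p)\le\sum_{P\in\PP}\cof(P^\perp).$$
By Lemma~\ref{l:up} the sum is at most $\mathfrak u\cdot\mathfrak d=\max\{\mathfrak u,\mathfrak d\}$. If $X$ has asymptotically isolated balls, then by Lemma~\ref{l:iso} it is at most $\mathfrak u\cdot\aleph_0=\mathfrak u$. \qed

\end{document}
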